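\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\IT}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

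\begin{document}

\title[A short proof of soliton stability in the LLE]{A short proof of the stability of solitary waves in the Lugiato-Lefever equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Bengel's theorems on the existence, spectral stability and asymptotic orbital stability of the solitary waves of the Lugiato-Lefever equation that bifurcate from the bright soliton of the nonlinear Schr\"odinger equation. Once the damping is factored out, the linearized flow conserves an energy. The phase space splits into two invariant planes and a complement on which this energy is coercive. Stability is then decided by a trace and a determinant, and the same splitting gives the decay of the semigroup in $H^1$. The proof needs no instability index theorem, no Puiseux expansions, no high frequency resolvent estimates and no Pr\"uss theorem.
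\end{abstract}

\maketitle

\section{Introduction}

Light circulating in a pumped Kerr microresonator can organize itself into short pulses, whose spectra are known as Kerr frequency combs. The standard model for this process is the Lugiato-Lefever equation (LLE) \cite{LL}. For anomalous dispersion and weak damping and forcing it takes the form
\begin{equation}\label{LLE}
	\iu\psi_t = F(\psi,\eps) := -\psi_{xx}+\zeta\psi-|\psi|^2\psi+\iu\eps(f-\psi),\qquad x\in\R,
\end{equation}
with detuning $\zeta>0$, pump strength $f>0$ and a small parameter $\eps$. At $\eps=0$ this is the focusing nonlinear Schr\"odinger equation (NLS), which has the stationary solutions $\eu^{\iu\theta}\phi$, $\theta\in\R$, where
$$
	\phi(x)=\sqrt{2\zeta}\,\sech(\sqrt\zeta\,x).
$$

Solitary waves of \eqref{LLE} close to these solitons were studied in \cite{BS,GR,Gasmi}. Their stability was determined by Bengel \cite{B}, following work on periodic waves in \cite{HSS,SS}, and his result is the starting point for the construction of stable multi-soliton combs in \cite{BdR1}. The proof in \cite{B} has two parts. For the spectrum, the small eigenvalues and their eigenfunctions are expanded in Puiseux series, their Krein signatures are computed, and the instability index theorem of \cite{KKS} excludes further unstable eigenvalues. For the dynamics, high frequency resolvent estimates are proved in $L^2$, transferred to $H^1$ by interpolation, and combined with the Pr\"uss theorem \cite{Pruess} and an abstract orbital stability theorem. The recent extension to periodic forcing \cite{BdR2} also rests on an index count and the Pr\"uss theorem, and we are not aware of a proof that avoids them.

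Here we prove the three main theorems of \cite{B} by one argument that serves for both the spectrum and the dynamics. The linearization of \eqref{LLE} has the form $A-\eps$, where $\eu^{tA}$ conserves a quadratic energy $Q$. We split the phase space into three invariant subspaces,
$$
	L^2=Y_\od\oplus Y_\ev\oplus Z,\qquad \dim Y_\od=\dim Y_\ev=2,
$$
and make the following observations.
\begin{itemize}
	\item On $Z$ the energy is coercive, because this is so at $\eps=0$ and coercivity is an open condition. Hence $\eu^{tA}$ is bounded there in $H^1$. This replaces both the index count and the resolvent analysis.
	\item On $Y_\od$ the trace of $A$ is zero and translation invariance supplies the eigenvalue $\eps$. The other eigenvalue is therefore $-\eps$.
	\item On $Y_\ev$ the trace is again zero, and the determinant is, to leading order, a multiple of the derivative of the function whose zero selects the phase $\theta$. This derivative is already known from the existence proof.
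\end{itemize}

\begin{Remark}
Several ingredients are classical. The coercivity at $\eps=0$ (Lemma~\ref{lem:NLS}), and its use to bound the linearized flow, are due to Weinstein \cite{W}. We include a proof. Positivity of the energy away from finitely many modes also underlies the index theorems and the general theory of linear Hamiltonian equations \cite{CPV,KKS,LZ}, and symplectic complements of subspaces of negative energy appear in the recent preprint \cite{PD} on the parametrically driven NLS. Lemma~\ref{lem:gauge} is a form of the exchange of stability principle \cite{CR}. The restarting argument in Section~\ref{sec:nonlin} is a simple version of familiar proofs of stability with asymptotic phase, cf.~\cite{Henry,Prom}. The ansatz for the wave, the Hamiltonian form of the linearization and the calculation of the essential spectrum are as in \cite{B}. Our contribution is to combine these ideas so that the heavier tools become unnecessary. No result of the papers just cited is assumed.
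\end{Remark}

\subsection{Main results}
We write $L^2$ and $H^k$ for the usual spaces of complex-valued functions on $\R$, regarded as real vector spaces, and $\langle v,w\rangle=\RT\int_\R v\bar w\,dx$. The subscript $\ev$ denotes even functions. The first theorem provides the waves.

\begin{Theorem}\label{thm:ex}
Let $\zeta,f>0$ and let $\theta_0\in\R$ satisfy $\pi f\cos\theta_0=2\sqrt{2\zeta}$ and $\sin\theta_0\neq0$. For small $|\eps|$, equation \eqref{LLE} has stationary solutions
$$
	u=\eu^{\iu\theta(\eps)}\phi+u_\infty(\eps)+\varphi(\eps),
$$
where $\theta(\eps)\in\R$, $u_\infty(\eps)\in\C$ and $\varphi(\eps)\in H^2_\ev$ are real-analytic in $\eps$, and
$$
	\theta(0)=\theta_0,\qquad u_\infty(0)=0,\qquad \varphi(0)=0,\qquad \langle\varphi(\eps),\iu\eu^{\iu\theta(\eps)}\phi\rangle=0.
$$
These properties determine the branch near $\eps=0$.
\end{Theorem}

\begin{Remark}
The hypothesis says that $\theta_0$ is a simple zero of $\pi f\cos\theta-2\sqrt{2\zeta}$. The branch constructed in \cite{B} has all the listed properties, so it coincides with ours.
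\end{Remark}

Setting $\psi=u+v$ in \eqref{LLE} gives
\begin{equation}\label{eq:pert}
	v_t=(A-\eps)v+\mathcal N(v),\qquad \mathcal N(v)=\iu\big(2|v|^2u+v^2\bar u+|v|^2v\big),
\end{equation}
where
$$
	A=-\iu L,\qquad Lv=-v''+\zeta v-2|u|^2v-u^2\bar v .
$$
These are real-linear operators in $L^2$ with domain $H^2$, and $L$ is self-adjoint. Spectral statements refer to the complexification. In the variables $(v,\bar v)$, the complexification of $A$ is the operator called $\mathcal L$ in \cite{B},
\begin{equation}\label{eq:matrix}
	\begin{pmatrix}-\iu&0\\0&\iu\end{pmatrix}
	\begin{pmatrix}-\partial_x^2+\zeta-2|u|^2&-u^2\\-\bar u^2&-\partial_x^2+\zeta-2|u|^2\end{pmatrix}.
\end{equation}
The essential spectrum of an operator $B$ is the set of $\lambda$ for which $B-\lambda$ is not Fredholm of index zero.

\begin{Definition}
The wave $u$ is \emph{spectrally stable} if $\sigma(A-\eps)\subset\{\RT\lambda\le0\}$, and \emph{spectrally unstable} otherwise.
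\end{Definition}

\begin{Theorem}\label{thm:spec}
Let $u$ be the wave of Theorem~\ref{thm:ex}, with $\eps\ne0$ sufficiently small. Then
$$
	\sigma_{\mathrm{ess}}(A-\eps)=\{-\eps+\iu\omega:\ \omega\in\R,\ |\omega|\ge\zeta_\eps\},\qquad \zeta_\eps=\zeta+\Oh(\eps^2),
$$
and the rest of the spectrum consists of isolated eigenvalues of finite algebraic multiplicity. Moreover:
\begin{enumerate}[(i)]
	\item If $\eps<0$, or if $\eps>0$ and $\sin\theta_0<0$, then $u$ is spectrally unstable.
	\item If $\eps>0$ and $\sin\theta_0>0$, then $u$ is spectrally stable. In fact
	$$
		\sigma(A-\eps)\subset\{-2\eps\}\cup\{\RT\lambda=-\eps\}\cup\{0\},
	$$
	and $0$ and $-2\eps$ are algebraically simple eigenvalues.
\end{enumerate}
\end{Theorem}

The spectrally stable waves are also asymptotically orbitally stable.

\begin{Theorem}\label{thm:nonlin}
Let $u$ be as in Theorem~\ref{thm:spec}\,(ii) and let $0<\eta<\eps$. There are $\delta,C>0$ with the following property. If $v_0\in H^1$ and $\|v_0\|_{H^1}<\delta$, then \eqref{eq:pert} has a unique mild solution $v\in C([0,\infty),H^1)$ with $v(0)=v_0$, and there is $x_\infty\in\R$ such that $\psi=u+v$ satisfies
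$$
	\|\psi(\cdot,t)-u(\cdot-x_\infty)\|_{H^1}\le C\eu^{-\eta t}\|v_0\|_{H^1},\qquad t\ge0.
$$
\end{Theorem}

\begin{Remark}
These are Theorems~1--3 of \cite{B}, where the last one is stated for some $\eta>0$. The linear estimate \eqref{eq:linear} below holds with the rate $\eps$ itself, which is optimal because of the essential spectrum.
\end{Remark}

\subsection{Outline of the paper}
Section~\ref{sec:ex} proves Theorem~\ref{thm:ex} and reads off the energy of the phase mode. Section~\ref{sec:spec} constructs the splitting and proves Theorem~\ref{thm:spec}. Section~\ref{sec:nonlin} deduces Theorem~\ref{thm:nonlin}. We use only textbook facts, which are recalled where they are needed. Until Section~\ref{sec:nonlin}, all constants are independent of $\eps$.

\section{Existence of solitary wave solutions}\label{sec:ex}

The soliton solves $-\phi''+\zeta\phi-\phi^3=0$, and $\int\phi^2=4\sqrt\zeta$, $\int\phi^3=\sqrt2\pi\zeta$. The linearization of $F(\cdot,0)$ at $\phi$ acts on real and imaginary parts by
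$$
	L_0(p+\iu q)=L_+p+\iu L_-q,\qquad L_+=-\partial_x^2+\zeta-3\phi^2,\quad L_-=-\partial_x^2+\zeta-\phi^2 .
$$

\begin{Lemma}\label{lem:L0}
We have $\Ker L_0=\Span\{\iu\phi,\phi'\}$. The operator $L_0$ has one simple negative eigenvalue, and its remaining nonzero spectrum lies in $[c,\infty)$ for some $c>0$. In particular, $L_0$ is Fredholm of index zero.
\end{Lemma}

\begin{proof}
The operators $L_\pm$ have essential spectrum $[\zeta,\infty)$. By Sturm's oscillation theorem \cite[Chapter~2]{KP}, their eigenvalues below $\zeta$ are simple, and an eigenvalue whose eigenfunction has $n$ zeros has exactly $n$ eigenvalues below it. Now $L_-\phi=0$ and $L_+\phi'=0$, where $\phi$ has no zero and $\phi'$ has one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We use the analytic implicit function theorem \cite[Theorem~4.5.4]{BT}: near a zero at which the derivative in the unknowns is an isomorphism, the zeros of a real-analytic map form a real-analytic graph over the parameter. The constant $u_\infty$ must solve $F(u_\infty,\eps)=0$, which has the unique small solution
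$$
	u_\infty(\eps)=-\iu\eps f/\zeta+\Oh(\eps^2).
$$
Let $X=\{z\in H^2_\ev:\langle z,\iu\phi\rangle=0\}$. We write $\varphi=\eps\eu^{\iu\theta}z$ with $z\in X$ and define
\begin{equation}\label{eq:G}
	G(\eps,\theta,z)=\eps^{-1}\eu^{-\iu\theta}F\big(u_\infty(\eps)+\eu^{\iu\theta}(\phi+\eps z),\eps\big).
\end{equation}
Since $F(u_\infty,\eps)=0$ and $H^2$ is an algebra, $\eps G$ is a real-analytic map into $L^2_\ev$. It vanishes at $\eps=0$, so $G$ is real-analytic as well. To compute $G$ at $\eps=0$, note that $\eu^{-\iu\theta}u_\infty=\eps\kappa+\Oh(\eps^2)$ with $\kappa=-(f/\zeta)(\sin\theta+\iu\cos\theta)$. The constant terms $\zeta\kappa$ and $\iu f\eu^{-\iu\theta}$ cancel, and we are left with
$$
	G(0,\theta,z)=L_0z+g(\theta),\qquad g(\theta)=-\iu\phi+\frac f\zeta\,\phi^2\,(3\sin\theta+\iu\cos\theta).
$$
By Lemma~\ref{lem:L0}, $L_0$ maps $X$ isomorphically onto the orthogonal complement of $\iu\phi$ in $L^2_\ev$. The remaining component of $g$ is measured by
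$$
	m(\theta):=\langle g(\theta),\iu\phi\rangle=\sqrt2\,\big(\pi f\cos\theta-2\sqrt{2\zeta}\,\big).
$$
Since $m(\theta_0)=0$, there is exactly one $z_0\in X$ with $G(0,\theta_0,z_0)=0$. Since $m'(\theta_0)\ne0$, the derivative $(s,y)\mapsto sg'(\theta_0)+L_0y$ of $G$ in $(\theta,z)$ is an isomorphism from $\R\times X$ onto $L^2_\ev$. The implicit function theorem gives $\theta(\eps)$ and $z(\eps)$. Conversely, any branch as in the theorem yields an analytic curve of zeros of $G$ through $(0,\theta_0,z_0)$, which proves uniqueness.
\end{proof}

The function $u$ is even, and the equation $F(u,\eps)=0$ shows that $u''\in H^2$. It is convenient to rotate the wave back to the real soliton. With $\theta=\theta(\eps)$, let $U=\eu^{-\iu\theta}u$ and
$$
	L_\eps v=\eu^{-\iu\theta}L(\eu^{\iu\theta}v)=-v''+\zeta v-2|U|^2v-U^2\bar v,\qquad A_\eps=-\iu L_\eps .
$$
Then $A_\eps$ is isometrically conjugate to $A$. Since $U=\phi+\Oh(\eps)$ in $L^\infty$,
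\begin{equation}\label{eq:close}
	\|L_\eps-L_0\|_{L^2\to L^2}=\Oh(\eps).
\end{equation}
The next lemma is the only further information we need about the branch.

\begin{Lemma}\label{lem:gauge}
Let $a=\iu(\phi+\eps z(\eps))$. Then $\|L_\eps a\|_{L^2}=\Oh(\eps)$ and
$$
	\langle L_\eps a,a\rangle=\eps\, m'(\theta_0)+\Oh(\eps^2),\qquad m'(\theta_0)=-\sqrt2\pi f\sin\theta_0 .
$$
\end{Lemma}

\begin{proof}
The derivative of $F(\cdot,\eps)$ at $u$ is $L-\iu\eps$. Differentiating \eqref{eq:G} in $\theta$ at a point of the branch, where $G=0$, we find
$$
	(L_\eps-\iu\eps)a=\eps\,\partial_\theta G=\eps g'(\theta_0)+\Oh(\eps^2)\qquad\text{in }L^2 .
$$
This gives the first claim. For the second, pair with $a=\iu\phi+\Oh(\eps)$ and use $\langle\iu a,a\rangle=0$.
\end{proof}

\section{Stability analysis}

The energy and the symplectic form are
$$
	Q_\eps(v,w)=\langle L_\eps v,w\rangle,\qquad \Omega(v,w)=\langle\iu v,w\rangle .
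$$
The form $Q_\eps$ is symmetric and extends continuously to $H^1$. We write $Q_\eps(v)=Q_\eps(v,v)$. The form $\Omega$ is antisymmetric, and for $v,w\in H^2$
\begin{equation}\label{eq:ham}
	\Omega(A_\eps v,w)=Q_\eps(v,w)=-\Omega(v,A_\eps w).
\end{equation}

A bounded perturbation of the generator of a $C_0$-group generates a $C_0$-group \cite[Section~III.1]{EN}. As $A_\eps-\iu\partial_x^2$ is bounded on $L^2$ and on $H^1$, the group $\eu^{tA_\eps}$ acts on both spaces. For $v_0\in H^2$, the function $v(t)=\eu^{tA_\eps}v_0$ is continuous in $H^2$ and differentiable in $L^2$, and $\frac{d}{dt}Q_\eps(v)=2\langle L_\eps v,-\iu L_\eps v\rangle=0$. By density,
\begin{equation}\label{eq:cons}
	Q_\eps(\eu^{tA_\eps}v_0)=Q_\eps(v_0)\qquad\text{for all }v_0\in H^1,\ t\in\R .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:spec}}\label{sec:spec}

\subsubsection*{\bf Essential spectrum}
We begin with the usual Fourier calculation.

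\begin{Lemma}\label{lem:ess}
For small $|\eps|$, the essential spectrum of $A$ is
$$
	\Sigma=\{\iu\omega:\ \omega\in\R,\ |\omega|\ge\zeta_\eps\},\qquad \zeta_\eps=\sqrt{(\zeta-|u_\infty|^2)(\zeta-3|u_\infty|^2)}=\zeta+\Oh(\eps^2).
$$
All other points of $\sigma(A)$ are isolated eigenvalues of finite algebraic multiplicity.
\end{Lemma}

\begin{proof}
Let $A^\infty$ be the operator \eqref{eq:matrix} with $u$ replaced by $u_\infty$. Its Fourier symbol has the eigenvalues
$$
	\pm\iu\sqrt{(k^2+\zeta-2|u_\infty|^2)^2-|u_\infty|^4},\qquad k\in\R,
$$
which fill $\Sigma$. For $\lambda\notin\Sigma$, the symbol of $A^\infty-\lambda$ has an inverse of size $\Oh((1+k^2)^{-1})$, so $A^\infty-\lambda\colon H^2\to L^2$ is invertible. For $\lambda\in\Sigma$, cutting off a plane wave on longer and longer intervals gives normalized, weakly null approximate eigenfunctions, so $A^\infty-\lambda$ is not Fredholm. Since $u\to u_\infty$ as $|x|\to\infty$, the difference $A-A^\infty\colon H^2\to L^2$ is compact, and it changes neither the Fredholm property nor the index. Thus $\sigma_{\mathrm{ess}}(A)=\Sigma$.

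Finally, if $A-\lambda$ is Fredholm on a connected open set containing a resolvent point, then the spectrum in that set consists of isolated eigenvalues of finite algebraic multiplicity \cite[Section~IV.5]{Kato}. This applies to $\C\setminus\Sigma$, because large real $\lambda$ are resolvent points of a group generator.
\end{proof}

\subsubsection*{\bf The invariant splitting}
We first treat $\eps=0$. Let $b=\partial_\zeta\phi$. The soliton equation gives $L_+b=-\phi$ and $L_-(x\phi)=-2\phi'$. Hence $A_0$ is nilpotent on $Y_0=\Span\{\iu\phi,\,b,\,\phi',\,\iu x\phi\}$, with
$$
	A_0b=\iu\phi,\qquad A_0(\iu\phi)=0,\qquad A_0(\iu x\phi)=-2\phi',\qquad A_0\phi'=0 .
$$
From $\int\phi^2=4\sqrt\zeta$ we obtain $\langle b,\phi\rangle=\zeta^{-1/2}$ and
\begin{equation}\label{eq:pairings}
	\Omega(b,\iu\phi)=\zeta^{-1/2},\qquad Q_0(b)=-\zeta^{-1/2},\qquad \Omega(\phi',\iu x\phi)=-2\sqrt\zeta .
\end{equation}
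Even and odd functions are $\Omega$-orthogonal, so $\Omega$ is nondegenerate on $Y_0$. Therefore
$$
	L^2=Y_0\oplus Z_0,\qquad Z_0=\{v\in L^2:\ \Omega(v,y)=0\text{ for all }y\in Y_0\}.
$$
Let $P_0$ be the projection onto $Y_0$ along $Z_0$. It is bounded from $L^2$ to $H^2$.

\begin{Lemma}\label{lem:NLS}
Zero is an isolated eigenvalue of $A_0$ with Riesz projection $P_0$. There is $c>0$ such that $Q_0(v)\ge c\|v\|_{H^1}^2$ for all $v\in Z_0\cap H^1$.
\end{Lemma}

\begin{proof}
By \eqref{eq:ham}, $A_0$ maps $Z_0\cap H^2$ into $Z_0$, and $Z_0\cap H^1$ is $Q_0$-orthogonal to $Y_0$. By Lemma~\ref{lem:L0}, $A_0$ is Fredholm of index zero and its kernel lies in $Y_0$. Hence $A_0$ is invertible on $Z_0$. As it is nilpotent on $Y_0$, the first claim follows.

Let $W\subset H^1$ consist of the functions that are $L^2$-orthogonal to the three eigenfunctions of $L_0$ with nonpositive eigenvalues. On $W$ we have $Q_0(w)\ge c\|w\|_{L^2}^2$ by Lemma~\ref{lem:L0}. Together with $Q_0(w)\ge\|w'\|_{L^2}^2-C\|w\|_{L^2}^2$, this gives $Q_0(w)\ge c'\|w\|_{H^1}^2$ for some $c'>0$. On the other hand, $Q_0\le0$ on the three-dimensional space $N=\Span\{\iu\phi,\phi',b\}\subset Y_0$, since $\iu\phi,\phi'\in\Ker L_0$ and $Q_0(b)<0$. Thus $N\cap W=\{0\}$, and so $H^1=N\oplus W$.

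Given $v\in Z_0\cap H^1$, choose $y\in N$ with $w=v+y\in W$. Then
$$
	Q_0(v)\ge Q_0(v)+Q_0(y)=Q_0(w)\ge c'\|w\|_{H^1}^2 ,
$$
and $\|v\|_{H^1}=\|(I-P_0)w\|_{H^1}\le C\|w\|_{H^1}$.
\end{proof}

Fix $r>0$ such that $0$ is the only point of $\sigma(A_0)$ in $\{|\lambda|\le r\}$. By \eqref{eq:close} and a Neumann series, for small $|\eps|$ the resolvents of $A_\eps$ and $A_0$ on the circle $|\lambda|=r$ differ by $\Oh(\eps)$ as maps from $L^2$ to $H^2$. Integrating over the circle, we see that the Riesz projection $P_\eps$ of $A_\eps$ for this disc satisfies
\begin{equation}\label{eq:P}
	\|P_\eps-P_0\|_{L^2\to H^2}=\Oh(\eps).
\end{equation}
The disc is symmetric about the real axis, so $P_\eps$ acts on the real space $L^2$. It commutes with $A_\eps$, with $\eu^{tA_\eps}$ and with the reflection $x\mapsto-x$. Let $Y_\ev$ and $Y_\od$ be the even and odd parts of its range, and let $Z$ be its kernel. Projections at distance less than one have equal rank, so we obtain the invariant splitting
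\begin{equation}\label{eq:split}
	L^2=Y_\od\oplus Y_\ev\oplus Z,\qquad \dim Y_\od=\dim Y_\ev=2 .
\end{equation}

\begin{Lemma}\label{lem:Z}
For small $|\eps|$ we have
$$
	\|\eu^{tA_\eps}v\|_{H^1}\le C\|v\|_{H^1}\qquad\text{for all }v\in Z\cap H^1,\ t\in\R,
$$
and the spectrum of $A_\eps$ on $Z$ is purely imaginary.
\end{Lemma}

\begin{proof}
If $v\in Z\cap H^1$, then $P_0v=(P_0-P_\eps)v$ has $H^1$-norm $\Oh(\eps)\|v\|_{H^1}$ by \eqref{eq:P}. Using \eqref{eq:close} and Lemma~\ref{lem:NLS}, we get
$$
	Q_\eps(v)=Q_0(v-P_0v)+\Oh(\eps)\|v\|_{H^1}^2\ge\tfrac c2\|v\|_{H^1}^2 .
$$
So $Q_\eps^{1/2}$ is an equivalent norm on $Z\cap H^1$, and it is conserved by \eqref{eq:cons}. This proves the bound. The bound excludes eigenvalues with $\RT\lambda\neq0$ on $Z$, and by Lemma~\ref{lem:ess} there is no other spectrum off the imaginary axis.
\end{proof}

\subsubsection*{\bf Eigenvalues close to the origin}
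It remains to study two real $2\times2$ matrices.

\begin{Lemma}\label{lem:planes}
For small $\eps\neq0$, the eigenvalues of $A_\eps$ on $Y_\od$ are $\pm\eps$, and $U'$ is an eigenfunction for $\eps$. The eigenvalues on $Y_\ev$ are $\pm\lambda_\eps$, where $\lambda_\eps^2$ is real and
\begin{equation}\label{eq:lambda}
	\lambda_\eps^2=-\pi f\sqrt{2\zeta}\,\sin\theta_0\;\eps+\Oh(\eps^2).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:pairings} and \eqref{eq:P}, $\Omega$ is nonzero on both planes. Let $y_1,y_2$ be a basis of either plane, and let $B$ be the matrix of $A_\eps$ in this basis. By \eqref{eq:ham}, the matrix $(Q_\eps(y_j,y_k))$ is symmetric and equals $B^T(\Omega(y_j,y_k))$. Consequently
\begin{equation}\label{eq:trdet}
	\tr B=0,\qquad \det B=\frac{Q_\eps(y_1)Q_\eps(y_2)-Q_\eps(y_1,y_2)^2}{\Omega(y_1,y_2)^2}.
\end{equation}

Differentiating $F(u,\eps)=0$ in $x$ gives $Lu'=\iu\eps u'$, that is, $A_\eps U'=\eps U'$. The function $U'\in H^2$ is odd and nonzero, and $|\eps|<r$, so $U'\in Y_\od$. Since the trace vanishes, the other eigenvalue on $Y_\od$ is $-\eps$.

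On $Y_\ev$ take $y_1=P_\eps a$ and $y_2=P_\eps b$, with $a$ as in Lemma~\ref{lem:gauge}. By \eqref{eq:P}, the differences $y_1-\iu\phi$, $y_1-a$ and $y_2-b$ are $\Oh(\eps)$ in $H^2$. From \eqref{eq:close}, \eqref{eq:pairings} and $L_0(\iu\phi)=0$ we obtain
$$
	\Omega(y_1,y_2)^2=\zeta^{-1}+\Oh(\eps),\qquad Q_\eps(y_2)=-\zeta^{-1/2}+\Oh(\eps),\qquad Q_\eps(y_1,y_2)=\Oh(\eps),
$$
while Lemma~\ref{lem:gauge} gives
$$
	Q_\eps(y_1)=Q_\eps(a)+2\langle L_\eps a,y_1-a\rangle+Q_\eps(y_1-a)=\eps\, m'(\theta_0)+\Oh(\eps^2).
$$
By \eqref{eq:trdet}, $\lambda_\eps^2=-\det B=\eps\sqrt\zeta\,m'(\theta_0)+\Oh(\eps^2)$, which is \eqref{eq:lambda}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:spec}. Its first assertion is Lemma~\ref{lem:ess}. If $\eps<0$, the essential spectrum of $A-\eps$ lies in the open right half-plane. If $\eps>0$ and $\sin\theta_0<0$, then \eqref{eq:lambda} provides a positive eigenvalue $\lambda_\eps$ of exact order $\sqrt\eps$, so $\lambda_\eps-\eps$ is a positive eigenvalue of $A-\eps$. This proves (i).

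If $\eps>0$ and $\sin\theta_0>0$, then $\pm\lambda_\eps$ are nonzero and purely imaginary. By Lemma~\ref{lem:Z}, the whole spectrum of $A_\eps$ on $Y_\ev\oplus Z$ is then purely imaginary. In view of \eqref{eq:split}, the only spectral points of $A$ off the imaginary axis are the two algebraically simple eigenvalues $\pm\eps$ that come from $Y_\od$. Subtracting $\eps$ gives (ii). \qed

\subsection{Proof of Theorem~\ref{thm:nonlin}}\label{sec:nonlin}
We fix a small $\eps>0$ and assume $\sin\theta_0>0$. Constants may now depend on $\eps$ and $\eta$, and $\|\cdot\|$ denotes the $H^1$-norm.

\subsubsection*{\bf Linearized stability}
The group $\eu^{tA_\eps}$ is bounded on $Z\cap H^1$ by Lemma~\ref{lem:Z}. It is bounded on $Y_\ev$, where $A_\eps$ has two distinct imaginary eigenvalues. On $Y_\od$ it multiplies $U'$ by $\eu^{\eps t}$ and the other eigenfunction by $\eu^{-\eps t}$. Undoing the rotation, we find a bounded linear functional $\ell\colon H^1\to\R$ and a constant $K$ such that $S(t)=\eu^{t(A-\eps)}$ satisfies
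\begin{equation}\label{eq:linear}
	\|S(t)v-\ell(v)u'\|\le K\eu^{-\eps t}\|v\|\qquad\text{for all }v\in H^1,\ t\ge0 .
\end{equation}

\subsubsection*{\bf Asymptotic orbital stability}
Choose $T>0$ with $K\eu^{-\eps T}\le\frac12\eu^{-\eta T}$. Since $H^1$ is an algebra, $\mathcal N$ is Lipschitz on bounded sets, and
$$
	\|\mathcal N(v)-\mathcal N(w)\|\le C(\|v\|+\|w\|)\|v-w\|\qquad\text{for }\|v\|,\|w\|\le1 .
$$
For small $\|v_0\|$, the contraction principle therefore solves
$$
	v(t)=S(t)v_0+\int_0^tS(t-\tau)\mathcal N(v(\tau))\,d\tau
$$
in $C([0,T],H^1)$, with
\begin{equation}\label{eq:local}
	\sup_{0\le t\le T}\|v(t)\|\le C\|v_0\|,\qquad \|v(T)-S(T)v_0\|\le C\|v_0\|^2 .
\end{equation}
Mild solutions are unique by Gronwall's inequality. Since $u''\in H^1$, we also have $\|u(\cdot+s)-u-su'\|\le Cs^2$. Taking $s=\ell(v_0)$ and using \eqref{eq:linear} and \eqref{eq:local}, we conclude that $\psi=u+v$ satisfies
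\begin{equation}\label{eq:step}
	\|\psi(\cdot,T)-u(\cdot+\ell(v_0))\|\le\tfrac12\eu^{-\eta T}\|v_0\|+C\|v_0\|^2\le\eu^{-\eta T}\|v_0\|,
\end{equation}
provided that $\|v_0\|<\delta$ and $\delta$ is small enough.

A function $v\in C([0,T],H^1)$ is a mild solution exactly when $u+v$ solves \eqref{LLE} in the sense of distributions, and \eqref{LLE} is invariant under translations. We may therefore recenter the solution at time $T$ and apply \eqref{eq:step} again. By induction, the solution is global, and the quantities defined by $x_0=0$ and
$$
	v_n=\psi(\cdot+x_n,nT)-u,\qquad x_{n+1}=x_n-\ell(v_n)
$$
satisfy $\|v_n\|\le\eu^{-\eta nT}\|v_0\|$. Summing the geometric series shows that $x_n$ has a limit $x_\infty$, with $|x_n-x_\infty|\le C\eu^{-\eta nT}\|v_0\|$. For $nT\le t\le(n+1)T$, the first bound in \eqref{eq:local} now gives
$$
	\|\psi(\cdot,t)-u(\cdot-x_\infty)\|\le C\|v_n\|+\|u'\|\,|x_n-x_\infty|\le C\eu^{-\eta t}\|v_0\| .
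$$
This proves Theorem~\ref{thm:nonlin}. \qed

\end{document}
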